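\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\def\RR{\mathbb R}
\def\ZZ{\mathbb Z}
\def\TT{\mathbb T}
\def\E{\mathscr E}
\def\T{\mathscr T}
\def\R{\mathscr R}
\def\N{\mathscr N}
\def\ep{\varepsilon}
\def\Si{\Sigma}
\def\dv{\operatorname{div}}
\def\Div{\operatorname{Div}}
\def\Id{\mathrm{Id}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\par\noindent}

\title{Isotropic realizability of a periodic strain field\\ in the two-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A periodic incompressible strain field in the plane is isotropically realizable in the torus if it solves the Stokes equation for some positive periodic viscosity. We show that this is a small divisor problem. The realizable fields form a meagre subset of the smooth periodic strain fields, and the non-vanishing ones form a nowhere dense subset. Nevertheless, any smooth perturbation of size $\ep$ of a constant unit strain is realizable, provided the direction of that strain avoids a set of measure $O(\ep)$. This order is optimal. Without any smallness assumption we also obtain an alternative, valid at almost every point of a generic line of non-vanishing fields. Either a principal line of the field is closed, and the field is not realizable, or the equation for the viscosity has a one-dimensional space of periodic solutions, all smooth.
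\end{abstract}

\section{Introduction}
Which fields can occur in a periodic mixture of isotropic materials? This question comes from the theory of composites \cite{Mil}, where constraints on the fields lead to bounds on the effective moduli. Briane, Milton and Treibergs \cite{BMT} answered it for regular non-vanishing electric fields: the existence of a periodic conductivity is decided by the boundedness of an integral along the gradient flow. Current fields were treated in \cite{BrMi}.

Briane \cite{Bri} raised the question for the strain $E=e(U)=\frac12(DU+DU^T)$ of a plane divergence free velocity $U$. Here $E$ is given, and one looks for a viscosity $\mu>0$ and a pressure $p$ such that
\begin{equation}\label{Stokes}
-\Div(\mu E)+\nabla p=0 .
\end{equation}
This is a second-order hyperbolic equation for $\mu$, also known in elastography \cite{BaGo}. It is solved in \cite{Bri} near any point where $E\neq0$. It is also solved in a disk when $E$ is a periodic perturbation of a non-zero constant, under a smallness condition which depends on the radius. For composites one needs a {\em periodic} viscosity. An example in \cite{Bri} shows that there may be none, and the problem is left open there. To our knowledge, neither a general existence theorem nor a generic obstruction has been obtained since.

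We prove both. The relevant dynamical system is formed by the principal lines of $E$, which are the integral curves of its eigendirections. They are introduced in Section~\ref{s.lines}.

In Section~\ref{s.gen} we prove that the realizable fields are meagre among all smooth periodic strain fields, zeros being allowed, and that the non-vanishing ones are nowhere dense (Theorem~\ref{thm.gen}). In particular, realizability in the torus is never stable under perturbation. This holds even if measurable viscosities are admitted.

Section~\ref{s.dio} shows that measure gives the opposite answer near the constant fields. If $P$ is a periodic strain field of size $\ep$, then
\[
\begin{pmatrix}\cos 2t&\sin 2t\\ \sin 2t&-\cos 2t\end{pmatrix}+P
\]
is realizable in the torus for all $t\in[0,\pi]$ outside a set of measure at most $C\ep$. The viscosity is smooth and unique up to a factor (Theorem~\ref{thm.meas}). For these values of $t$, the semilinear wave equation of \cite{Bri} therefore has a global periodic solution, namely $\ln\mu$. The proof rests on an explicit non-resonance condition. It involves the asymptotic directions of the two families of principal lines, and the mean product of their curvatures (Theorem~\ref{thm.dio}).

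In Section~\ref{s.ae} we remove the smallness assumption and consider lines $t\mapsto E+tF$ of non-vanishing fields. For generic $E$ and almost every $t$, a closed principal line rules out realizability, while in the absence of closed lines \eqref{Stokes} has, up to a factor, exactly one non-zero periodic solution $\mu$, which is smooth (Theorem~\ref{thm.ae}). Realizability then means that this function has no zero. We determine its sign only in the perturbative setting of Section~\ref{s.dio}.

Several ingredients are borrowed. The self-adjoint operator of Section~\ref{s.gen} is in the spirit of the analytic method for composites \cite{Mil}. The way we make a closed line hyperbolic goes back to Gutierrez and Sotomayor \cite{GuSo}. Our estimates near such lines are elementary relatives of those for forced waves in \cite{CdVSR,DyZw}. We use the linearization theorems of Herman and Yoccoz \cite{Her,Yoc}, and that of Arnold and Moser in the form given in \cite{FGMP}. Straightening both families of characteristics is also the first step in the reduction of quasi-periodic wave operators in \cite{ChSm}. In Section~\ref{s.ae} we adapt an argument of Tsujii \cite{Tsu}.

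\subsection*{Notations}
\begin{itemize}
\item $\TT^2=\RR^2/\ZZ^2$, $X=(x,y)$, and $\av{\cdot}$ is the average over $\TT^2$. Smooth means $C^\infty$.
\item The matrix $\left(\begin{smallmatrix}a&b\\ b&-a\end{smallmatrix}\right)$ is identified with the vector $(a,b)$. For vectors, hence for such matrices, we use the Euclidean product and norm, $J(a,b):=(-b,a)$ and $A\wedge B:=JA\cdot B$.
\item $D_0^2\phi:=\big(\frac12(\partial^2_{xx}\phi-\partial^2_{yy}\phi),\partial^2_{xy}\phi\big)$ is the trace-free part of $\nabla^2\phi$. Thus $e(J\nabla\phi)=JD_0^2\phi$.
\item $\E:=\{M+JD_0^2\phi: M\in\RR^2,\ \phi\in C^\infty(\TT^2)\}$ is the space of the fields $e(U)$ with $\dv U=0$ and $DU$ smooth and periodic. It is a Fr\'echet space for the $C^\infty$ topology.
\item $C,c$ are positive constants which may change from line to line.
\end{itemize}

\section{Multipliers and principal lines}\label{s.lines}
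\begin{Def}
A {\em multiplier} of $E\in\E$ is a real periodic distribution $\mu$, of any sign, such that \eqref{Stokes} holds for some $p$. The field $E$ is {\em realizable} (isotropically, in the torus) if it has a multiplier $\mu>0$ with $\mu,\mu^{-1}\in L^\infty(\TT^2)$.
\end{Def}
\noindent
This includes the continuous viscosities of \cite{Bri}. The pressure is periodic, since $\nabla p$ has zero average. We normalize it by $\av p=0$.

Let $\T_0:=\{D_0^2\phi:\phi\in H^2(\TT^2)\}$ and $\T:=\RR^2\oplus\T_0$. A field $\Si\in L^2$ lies in $\T$ exactly when each $k\in\ZZ^2\setminus\{0\}$ is an eigenvector of the Fourier coefficient $\hat\Si(k)$. This means that $\Div\Si$ is a gradient $\nabla p$, and then $\|p\|_{L^2}\le\|\Si\|_{L^2}$. So $\mu\in L^2$ is a multiplier of $E$ if and only if $\mu E\in\T$. Fourier series also give the orthogonal decomposition $L^2(\TT^2)^2=\RR^2\oplus\T_0\oplus J\T_0$, whence
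\begin{equation}\label{null}
\av{\Si\wedge\Si'}=\av\Si\wedge\av{\Si'},\qquad \av{\Si\cdot E}=\av\Si\cdot\av E\qquad\mbox{for }\Si,\Si'\in\T,\ E\in\E .
\end{equation}

Where $E\ne0$, write $E=|E|(\cos2\theta,\sin2\theta)$. The eigenvectors of $E$ are $n:=(\cos\theta,\sin\theta)$ and $m:=Jn$. Their integral curves in $\TT^2$ are the two families of {\em principal lines}. With $\partial_n:=n\cdot\nabla$ and $\partial_m:=m\cdot\nabla$, we have $\dv n=\partial_m\theta$ and $\dv m=-\partial_n\theta$. Moreover $d\theta=E\wedge dE/(2|E|^2)$, and
\begin{equation}\label{EP}
E\cdot JD_0^2\phi=-|E|\,\nabla^2\phi\,n\cdot m,\qquad
E\wedge JD_0^2\phi=\tfrac12|E|\big(\nabla^2\phi\,n\cdot n-\nabla^2\phi\,m\cdot m\big).
\end{equation}

In the rest of this section $E$ does not vanish. Then $n$ and $m$ are smooth vector fields on the cover $\RR^2/2\ZZ^2$, where we consider their flows $\Phi^s$ and $\Psi^s$. Set
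\[
h(s,X):=\det D\Phi^s(X)=\exp\int_0^s\dv n(\Phi^\tau X)\,d\tau .
\]
A closed $n$-line is {\em hyperbolic} if the integral of $\dv n$ along it is not zero, and similarly for $m$.

In terms of the principal stresses $\sigma_1:=\mu|E|-p$ and $\sigma_2:=-\mu|E|-p$, equation \eqref{Stokes} is the classical Lam\'e--Maxwell system
\begin{equation}\label{LM}
\partial_n\sigma_1=-w\dv n,\qquad \partial_m\sigma_2=w\dv m,\qquad w:=\sigma_1-\sigma_2=2\mu|E| .
\end{equation}
If $\mu$ is bounded, then $\sigma_1$ is Lipschitz along almost every $n$-line, $\sigma_2$ is Lipschitz along almost every $m$-line, and their difference is bounded. Two nearby points are joined by a short $n$-arc followed by a short $m$-arc. Since $\av p=0$, it follows that
\begin{equation}\label{sigb}
\|\sigma_1\|_{L^\infty}+\|\sigma_2\|_{L^\infty}\le C\|\mu\|_{L^\infty},
\end{equation}
with $C$ locally uniform in $E$ for the $C^1$ topology.

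We recall three facts, stated for the $n$-lines. For the first two see \cite[Chapters 11 and 14]{KaHa}.
\begin{itemize}
\item[(F1)] If one line is closed, then every line tends to a closed line in each direction.
\item[(F2)] If no line is closed, then $n$ is $\ZZ^2$-periodic and a smooth closed transversal meets all the lines. The return map is a smooth circle diffeomorphism with irrational rotation number $\varrho$. The lifted lines have a common asymptotic direction, a unit vector $\omega_1$ parallel to $k'+\varrho k''$, where $(k',k'')$ is a basis of $\ZZ^2$. The same transversal serves for all nearby fields, and $\varrho$, $\omega_1$ depend continuously on the field.
\item[(F3)] If moreover $\varrho$ is Diophantine, the return map is smoothly conjugate to a rotation \cite{Her,Yoc}. Transporting its invariant density along the lines, we get a smooth periodic $g_1>0$ with $\dv(g_1n)=0$ and $\av{g_1n}=\omega_1$.
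\end{itemize}
The corresponding objects for the $m$-lines are denoted by $\omega_2$ and $g_2$.

\begin{Lem}\label{lem.sard}
Let $E,F\in\E$ satisfy $E\wedge F>0$ in $\TT^2$. Then the return maps of the principal lines of $E+tF$ have a non-zero derivative with respect to $t$. For almost every $t\in\RR$, all the closed principal lines of $E+tF$ are hyperbolic.
\end{Lem}
\begin{proof}
We have $\partial_t\theta=E\wedge F/(2|E+tF|^2)>0$. The normal component $v$ of $\partial_t\Phi^sX$ solves $\partial_sv=v\dv n+\partial_t\theta$ with $v(0)=0$, so $v>0$ for $s>0$. This proves the first claim. Hence the fixed points $y$ of a local return map form a graph $t=\tau(y)$, and the non-hyperbolic ones are the critical points of $\tau$. Countably many such graphs account for all the triples (point, period, $t$) of closed lines. Sard's theorem concludes the proof.
\end{proof}

\section{Non-realizability of a generic field}\label{s.gen}
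\subsection{The main result}
\begin{Thm}\label{thm.gen}
The realizable fields form a meagre subset of $\E$. The non-vanishing realizable fields form a nowhere dense subset of $\E$.
\end{Thm}
For an integer $K\ge1$, let $\R_K$ be the set of the fields $E\in\E$ having a multiplier with $0\le\mu\le K$ and $\av{\mu|E|^2}=1$. It is closed, by weak-$*$ compactness. Every non-zero realizable field lies in some $\R_K$. We shall move $E$ in a direction $F\in\E$ such that
\begin{equation}\label{mono}
|F|\le C|E|\quad\mbox{and}\quad E\wedge F\ge c\,|E|^2\quad\mbox{in }\TT^2 .
\end{equation}
The heart of the proof is the first of the following four lemmas.

\begin{Lem}\label{lem.key}
If $E,F\in\E$ satisfy \eqref{mono} and $E\ne0$ a.e., then $E$ is not an interior point of any $\R_K$.
\end{Lem}
\begin{Lem}\label{lem.F}
If $E$ is realizable and its zeros, if any, are non-degenerate, then \eqref{mono} holds for some $F\in\E$.
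\end{Lem}
\begin{Lem}\label{lem.MS}
Let $F\in\E$. Every non-empty open subset of $\{E\in\E:E\wedge F>0\}$ contains a field $E_0$ for which both families have closed lines, all of them hyperbolic.
\end{Lem}
\begin{Lem}\label{lem.har}
For such a field $E_0$ there is $C>0$ such that $\|\mu\|_{L^\infty}\le C\|\mu\|_{L^1}$ for every bounded multiplier of every field in a neighborhood of $E_0$.
\end{Lem}

\begin{proof}[\bf Proof of Theorem~\ref{thm.gen}]
The fields whose zeros are all non-degenerate form an open set. It is dense by Sard's theorem, since $\E$ contains the constants. By Lemmas~\ref{lem.key} and~\ref{lem.F}, a realizable field of this set lies on the boundary of one of the closed sets $\R_K$. These boundaries are nowhere dense, which proves the first claim.

Suppose that the non-vanishing realizable fields are dense in a non-empty open set. By Lemma~\ref{lem.F} we may shrink it so that $E\wedge F>0$ on it, for a fixed $F$. Take $E_0$ from Lemma~\ref{lem.MS}. By Lemma~\ref{lem.har}, the realizable fields near $E_0$ all lie in one set $\R_K$. As they are dense and $\R_K$ is closed, $E_0$ is interior to $\R_K$. This contradicts Lemma~\ref{lem.key}.
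\end{proof}

\subsection{Proofs of the technical lemmas}
\begin{proof}[\bf Proof of Lemma~\ref{lem.key}]
Suppose that $E$ is interior to $\R_K$. We construct multipliers of $E+tF$ which are holomorphic in $t$, and deduce a stability estimate which a hyperbolic equation cannot satisfy.

\step{First step: A self-adjoint operator.}
Set $M:=\av E$. It is not zero, since $\av{\mu E}\cdot M=\av{\mu|E|^2}=1$ for some multiplier $\mu$. The space $\T_M:=\RR\,JM\oplus\T_0$ satisfies $\T_M^\perp=J\T_M$, that is,
\begin{equation}\label{lag}
\Si'\in\T_M\iff\av{\Si\wedge\Si'}=0\ \mbox{ for all }\Si\in\T_M .
\end{equation}
Let $H:=L^2(\TT^2,E\wedge F\,dX)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. By \eqref{mono}, the map $(u,v)\mapsto uE+vF$ is an isomorphism from $H\times H$ onto $L^2(\TT^2)^2$, and
\[
\av{(uE+vF)\wedge(u'E+v'F)}=(u,v')-(v,u').
\]
Hence the spaces $\{v\in H: v(F+\tau E)\in\T_M\}$, $\tau\in\RR$, are pairwise orthogonal. As $H$ is separable, one of them is trivial. Replacing $F$ by the corresponding $F+\tau E$ preserves \eqref{mono}, and gives
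\[
\T_M=\{uE+(Au)F:u\in D(A)\}
\]
for a linear operator $A$ in $H$. Property \eqref{lag} says that $A$ is densely defined and self-adjoint.

Now let $P\in\E$ satisfy $\av P=0$ and $|P|\le|E|$, and set $E_s:=E+sP$. For small $s$ the same construction applies to $(E_s,F)$, with the same $F$ and $\T_M$. It gives an operator $A_s$, self-adjoint for the equivalent weight $E_s\wedge F$. In what follows, $r$ and $C$ do not depend on $P$ or $s$.

\step{Second step: Holomorphic multipliers.}
Choose $r\in(0,1)$ such that $E+tF$ is interior to $\R_K$ for $|t|\le2r$. Then $E_s+tF\in\R_K$ for these $t$ and $|s|\le s_0(P)$. The corresponding stress $\Si=\mu(E_s+tF)$ satisfies $|\av\Si|\le C$ and $\av\Si\cdot(M+t\av F)=1$. If $r$ is small, this gives $\av\Si\cdot M\ge\frac12$. Rescaling $\mu$, we obtain for each $t\in I:=(-2r,2r)$ a solution of
\begin{equation}\label{mut}
\mu\,(E_s+tF)\in M+\T_M
\end{equation}
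with $\|\mu\|\le C$. Write $M=u_sE_s+v_sF$. Then \eqref{mut} reads $(A_s-t)(\mu-u_s)=tu_s-v_s$.

Let $\Pi:=1_I(A_s)$ be the spectral projection, and $f:=A_s\Pi u_s-\Pi v_s$. The vector $f$ does not depend on $t$, and $(A_s-t)\Pi\mu=f$. Taking $t$ in a subinterval $I'$ of $I$, we get $\|1_{I'}(A_s)f\|\le C|I'|$. Sum the squares over a partition of $I$ and let the mesh tend to zero. This yields $f=0$. Consequently
\[
\mu_s(t):=(1-\Pi)u_s+(A_s-t)^{-1}(1-\Pi)(tu_s-v_s),
\]
where the resolvent is taken on the range of $1-\Pi$, is holomorphic in the complex disk $|t|<2r$. It solves the complexified equation \eqref{mut}, and it is real for real $t$.

\step{Third step: A stability estimate.}
Set $d(t):=\mu_s(t)-\mu_0(t)$. The field
\begin{equation}\label{Sid}
\Si:=d(t)(E_s+tF)+s\,\mu_0(t)P
\end{equation}
and its complex conjugate belong to the complexification of $\T_M$. So $\av{\bar\Si\wedge\Si}=0$, where $\wedge$ is extended bilinearly. We have $(E_s+\bar tF)\wedge(E_s+tF)=2i\,\mathrm{Im}\,t\;E_s\wedge F$ and $P\wedge P=0$. Hence
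\[
|\mathrm{Im}\,t|\,\|d(t)\|^2\le C|s|\,\|\mu_0(t)\|\,\|d(t)\| .
\]
The function $\mu_0$ does not depend on $P$ and is bounded on the circle $|t|=r$. On this circle $|t^2-r^2|=2r|\mathrm{Im}\,t|$. The maximum principle for $(t^2-r^2)d(t)$ therefore gives $\|d(0)\|\le C|s|$.

By \eqref{null}, the field \eqref{Sid} is orthogonal to $P$. At $t=0$ this means $s\av{\mu_0(0)|P|^2}=-\av{d(0)\,E_s\cdot P}$. Dividing by $s$ and letting $s\to0$, we obtain
\begin{equation}\label{stab}
\big|\av{\mu_0(0)|P|^2}\big|\le C\,\Big\|\frac{E\cdot P}{|E|}\Big\|_{L^2}\qquad\mbox{for all }P\in\E\mbox{ with }\av P=0,\ |P|\le|E| .
\end{equation}

\step{Fourth step: Oscillating perturbations.}
In a small disk on whose closure $E\ne0$, choose a smooth $\beta$ with $\partial_n\beta=0$ and $\nabla\beta\ne0$. Let $\chi$ be a small test function in this disk, and take $P=JD_0^2\phi$ with $\phi=\lambda^{-2}\chi\cos(\lambda\beta)$. Then
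\[
\nabla^2\phi=-\chi\cos(\lambda\beta)\,\nabla\beta\otimes\nabla\beta+O(\lambda^{-1}).
\]
So $|P|\le|E|$ for large $\lambda$, and $E\cdot P=O(\lambda^{-1})$ by \eqref{EP}. Letting $\lambda\to\infty$ in \eqref{stab} gives $\av{\mu_0(0)\chi^2|\nabla\beta|^4}=0$. By polarization in $\chi$, $\mu_0(0)$ vanishes in the disk, hence almost everywhere. This contradicts \eqref{mut}, since $M\notin\T_M$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem.F}]
Let $\mu$ be a viscosity for $E$. The convolution $G$ of $J\mu E\in J\T$ with a mollifier $\rho\ge0$ belongs to $\E$, and
\[
(E\wedge G)(X)=\int\rho(X-X')\,\mu(X')\,E(X)\cdot E(X')\,dX' .
\]
If $E$ has no zero, we take $F=G$ with $\rho$ of small support.

Otherwise $|E|$ is comparable to the distance $d$ to the finite set of zeros. Fix $\eta\in(0,1)$ such that $|E(X')-E(X)|\le\frac12|E(X)|$ when $|X'-X|\le\eta\,d(X)$. For small $r$, let $G_r$ be the mollification at scale $\eta r$. It satisfies \eqref{mono} on $\{d\ge r\}$, with constants independent of $r$.

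Take a zero as the origin. For $|X|\le2r$ we have $|G_r|\le Cr$ and $|\nabla G_r|\le C$. Write $G_r=JD_0^2\phi$ there. Since $D_0^2$ annihilates $1,x,y,|X|^2$, we may assume that $\phi$, $\nabla\phi$ and $\Delta\phi$ vanish at $0$. The operator $D_0^2$ maps the cubic forms bijectively onto the linear fields. Hence $|\nabla^3\phi|\le C|\nabla G_r|$, and so $|\nabla^j\phi|\le Cr^{3-j}$ for $j\le3$. Also, the linear part of $E$ equals $D_0^2q$ for a cubic form $q$.

Near each zero replace $\phi$ by $\phi+\chi(X/r)(q-\phi)$, where $\chi$ is a cut-off equal to $1$ for $|X|\le1$ and to $0$ for $|X|\ge2$. The resulting field $F_r\in\E$ satisfies $|F_r|\le C|E|$ everywhere, and $E\wedge F_r\ge c|E|^2$ outside $\{r<d<2r\}$. These exceptional sets are disjoint for the radii $2^{-j}r$. The sum $F$ of $N$ such fields satisfies $E\wedge F\ge((N-1)c-C)|E|^2$, and we take $N$ large.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem.MS}]
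Start from a field $E$ of the open set. If no $n$-line is closed, the return maps for $E+tF$ are strictly monotone in $t$ by Lemma~\ref{lem.sard}. Their rotation number is continuous, and is strictly monotone at irrational values \cite[Section 11.1]{KaHa}. It is thus rational for some arbitrarily small $t$. So we may assume that $E$ has a closed $n$-line $\Gamma$.

Take a small disk meeting $\Gamma$ in a single arc $\{\beta=0\}$, with $\nabla\beta\ne0$. Let $\chi\ge0$ be a test function in this disk, not identically zero on $\Gamma$. The field $P:=JD_0^2(\chi\beta^3)$ vanishes on $\Gamma$, so $\Gamma$ is an $n$-line of $E+sP$. By \eqref{EP}, this perturbation adds $-3s\chi(\partial_m\beta)^3/(2|E|)$ to $\dv n=\partial_m\theta$ on $\Gamma$. Hence $\Gamma$ is hyperbolic for small $s\ne0$.

A hyperbolic closed line persists under small perturbations. We repeat the construction for the $m$-lines, and then apply Lemma~\ref{lem.sard}.
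\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem.har}]
By (F1), each $n$-line of $E_0$ is a hyperbolic closed line or tends to an attracting one. So $\inf_{s\in\RR}h(s,X)=0$ for every $X$. Let $\eta>0$. By compactness there are $T>0$ and a neighborhood of $E_0$ in which $\min_{|s|\le T}h(s,X)<\eta$ for every $X$.

By \eqref{LM}, we have $\partial_s[h\,\sigma_1(\Phi^sX)]=\partial_sh\;\sigma_2(\Phi^sX)$ along almost every line. Hence
\[
|\sigma_1(X)|\le\eta\,\|\sigma_1\|_{L^\infty}+C_\eta\int_{-T}^T|\sigma_2(\Phi^sX)|\,ds\quad\mbox{for a.e. }X .
\]
The same holds with $\sigma_1,\sigma_2$ exchanged and $\Psi$ in place of $\Phi$. Use the first inequality with $\eta=\frac12$, and insert the second one with $\eta$ small enough. For some $T'$ we get
\[
\|\sigma_1\|_{L^\infty}\le\tfrac12\|\sigma_2\|_{L^\infty}+C\operatorname*{ess\,sup}_X\iint_{[-T',T']^2}|\sigma_1(\Psi^\tau\Phi^sX)|\,ds\,d\tau .
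\]
The map $(s,\tau)\mapsto\Psi^\tau\Phi^sX$ has Jacobian $\det D\Psi^\tau\ge c$ and bounded second derivatives. It is thus injective on squares of a fixed size, and the double integral is at most $C\|\sigma_1\|_{L^1}$. Add the symmetric estimate. All the norms are finite by \eqref{sigb}, so
\[
\|\mu\|_{L^\infty}\le C\big(\|\sigma_1\|_{L^1}+\|\sigma_2\|_{L^1}\big)\le C\|\mu\|_{L^2}\le C\|\mu\|_{L^\infty}^{1/2}\|\mu\|_{L^1}^{1/2}.\qedhere
\]
\end{proof}

\section{Realizability under a non-resonance condition}\label{s.dio}
\subsection{The main results}
\begin{Thm}\label{thm.meas}
There exist an integer $\ell$ and a constant $C$ with the following property. Let $P\in\E$, $\ep:=\|P\|_{C^\ell}>0$ and $E_t:=(\cos2t,\sin2t)+P$. For all $t\in[0,\pi]$ outside a set of measure at most $C\ep$, the field $E_t$ is realizable with a smooth periodic viscosity $\frac12\le\mu\le\frac32$. Every multiplier of $E_t$ is then a constant multiple of $\mu$.
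\end{Thm}
\begin{Rem}
The example of \cite{Bri}, $P=(0,\ep\sin2\pi y)$, shows that the order $\ep$ is optimal. Averaging the first component of \eqref{Stokes} in $x$, we see that $(\sin2t+\ep\sin2\pi y)\int_0^1\mu\,dx$ is constant. This excludes $\mu>0$ whenever $|\sin2t|<\ep$.
\end{Rem}
Let $E\in\E$ have no zero and no closed principal line. For $k\in\ZZ^2\setminus\{0\}$, define
\begin{equation}\label{dk}
d_k:=4\pi^2(\omega_1\cdot k)(\omega_2\cdot k)+(\omega_1\wedge\omega_2)\,\kappa,\qquad\kappa:=\av{\dv n\,\dv m}.
\end{equation}
For $\gamma\in(0,1]$, consider the two conditions
\begin{align}
&|\omega_j\cdot k|\ge\gamma|k|^{-2}&&\mbox{for }k\in\ZZ^2\setminus\{0\},\ j=1,2,\label{D1}\\
&|d_k|\ge\gamma|k|^{-1/2}&&\mbox{for }k\in\ZZ^2\setminus Z,\label{D2}
\end{align}
where $Z$ is a finite set containing $0$.

\begin{Thm}\label{thm.dio}
Let $E\in\E$ have no zero and no closed principal line, and satisfy \eqref{D1}, \eqref{D2}.
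\begin{enumerate}
\item[(i)] The multipliers of $E$ are smooth, and form a space of finite non-zero dimension.
\item[(ii)] There are absolute constants $\ell$, $\delta_0$, $C$ with the following property. If $Z=\{0\}$ and $\|E-M\|_{C^\ell}\le\ep\le\delta_0\gamma$ for a constant $M$ with $|M|=1$, then this space is spanned by one function $\mu$, with $\|\mu-1\|_{L^\infty}\le C\ep/\gamma$.
\end{enumerate}
\end{Thm}

We need three lemmas. The first one is a form of the Arnold--Moser theorem.
\begin{Lem}\label{lem.moser}
For each integer $i$ there exist $\ell,\delta_0,C$ such that the following holds. Let $|M|=1$ and $\|E-M\|_{C^\ell}\le\ep\le\delta_0\gamma$. If one direction $\omega_j$ satisfies \eqref{D1}, then the density $g_j$ of {\rm(F3)} can be chosen with $\|g_j-1\|_{C^i}\le C\ep/\gamma$.
\end{Lem}
The second one gives a parametrix. An operator has {\em order} $\nu$ if it is bounded from $H^s(\TT^2)$ to $H^{s-\nu}(\TT^2)$ for all real $s$. We denote by $\Pi_Z$ the projection on the Fourier modes in $Z$.
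\begin{Lem}\label{lem.par}
Let $\omega_1,\omega_2$ be independent unit vectors satisfying \eqref{D1}, and $\partial_j:=\omega_j\cdot\nabla$. Let $a,b,V\in C^\infty(\TT^2)$ with $\av V=0$, and
\[
\Lambda:=\partial_1\partial_2+(\partial_2a)\,\partial_1+(\partial_1b)\,\partial_2+V .
\]
Assume that the numbers $d_k:=4\pi^2(\omega_1\cdot k)(\omega_2\cdot k)+\av{\partial_2a\,\partial_1b}$ satisfy \eqref{D2}. Then
\[
\Lambda Q=\Id-\Pi_Z+S,\quad\mbox{with $Q$ of order $\tfrac12$ and $S$ of order $-\tfrac12$.}
\]
Assume moreover that $Z=\{0\}$, $\omega_1\wedge\omega_2\ge\frac12$ and $\ep\le\gamma$. If $a,b=O(\ep/\gamma)$ and $\partial_2a,\partial_1b,V=O(\ep)$ in $C^{i_0}$, for a suitable absolute integer $i_0$, then $\|Q\|_{H^2\to H^{3/2}}\le C/\gamma$ and $\|S\|_{H^2\to H^2}\le C\ep/\gamma$.
\end{Lem}
The third one estimates the size of the resonant set.
\begin{Lem}\label{lem.res}
Let $N\ge1$. Let $\omega_j=(\cos\varphi_j,\sin\varphi_j)$ and $\kappa$ depend on $t\in\mathcal A\subset[-N,N]$. Assume that $\varphi_1,\varphi_2$ are $N$-bi-Lipschitz, that $\omega_1\wedge\omega_2\ge1/N$, and that $\kappa$ and its Lipschitz constant are bounded by $\eta_0$. If $\eta+\eta_0\le c|k|^2$, then the set $\{t\in\mathcal A:|d_k|<\eta\}$ has outer measure at most $C\eta|k|^{-2}$. Here $d_k$ is given by \eqref{dk}, and $c,C$ depend only on $N$.
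\end{Lem}

\begin{proof}[\bf Proof of Theorem~\ref{thm.dio}]
The proof has three steps.
\step{First step: Straightening of the principal lines.}
By (F3), $g_1n$ and $g_2m$ are divergence free with averages $\omega_1$ and $\omega_2$. Hence $g_2n=\nabla\alpha$ and $g_1m=\nabla\beta$ in $\RR^2$, with $\av{\nabla\alpha}=-J\omega_2$ and $\av{\nabla\beta}=J\omega_1$. For two periodic divergence free fields, the average of the wedge product is the wedge product of the averages. So $\zeta:=\omega_1\wedge\omega_2=\av{g_1g_2}>0$. The map
\[
\Theta:=\zeta^{-1}(\alpha\,\omega_1+\beta\,\omega_2)
\]
satisfies $\av{D\Theta}=\Id$ and $\det D\Theta=g_1g_2/\zeta>0$. It induces a covering of $\TT^2$ of degree one, that is, a diffeomorphism.

Use $\Theta$ as a new variable, let $\partial_j$ be the derivative along $\omega_j$ in this variable, and set $a:=-\ln g_2$, $b:=-\ln g_1$. Then
\begin{equation}\label{ab}
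\partial_1=\zeta e^a\partial_n,\qquad\partial_2=\zeta e^b\partial_m,\qquad\partial_nb=\dv n,\qquad\partial_ma=\dv m .
\end{equation}
Since $\partial_nm=(\dv m)\,n$, it follows that
\[
L\phi:=\partial_1\partial_2\phi-\partial_2a\,\partial_1\phi-\partial_1b\,\partial_2\phi=\zeta^2e^{a+b}\,\nabla^2\phi\,n\cdot m .
\]
Now $\mu$ is a multiplier exactly when $\av{\mu E\cdot JD_0^2\phi}=0$ for all $\phi\in C^\infty(\TT^2)$. By \eqref{EP} and the value of $\det D\Theta$, this says that $w=2\mu|E|$ solves, in the new variable,
\[
L^*w=\partial_1\partial_2w+\partial_2a\,\partial_1w+\partial_1b\,\partial_2w+Vw=0,\qquad V:=\partial_1\partial_2(a+b).
\]
By \eqref{ab}, the average of $\partial_2a\,\partial_1b$ in the new variable is $\zeta\kappa$. So Lemma~\ref{lem.par} applies to $L^*$ with the numbers \eqref{dk}. It also applies to $L$, with $(-a,-b,0)$ in place of $(a,b,V)$.

\step{Second step: Proof of (i).}
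We have $LQ=\Id+S'$ with $S'$ of order $-\frac12$. By transposition, $L^*w=0$ implies $w=-(S')^Tw$. So the multipliers are smooth and form a space of finite dimension.

Suppose that this space is $\{0\}$. Then $L(C^\infty)$ is dense in $C^\infty$, by the Hahn--Banach theorem. It contains $(\Id+S')C^\infty=C^\infty\cap(\Id+S')L^2$, which is closed and of finite codimension. Hence $L$ is onto. We can then find a real periodic $\phi$ with $\nabla^2(xy+\phi)\,n\cdot m=0$ in the original variables. The field $D_0^2(xy+\phi)$ lies in $\T$, has non-zero average, and is everywhere a multiple of $E$. This gives a non-zero multiplier, a contradiction.

\step{Third step: Proof of (ii).}
Apply Lemma~\ref{lem.moser} with $i=i_0+2$, and take $\delta_0$ small. Then $\Theta$ is close to a translation and $\zeta\ge\frac12$. By \eqref{ab}, $\partial_1b$ and $\partial_2a$ are $O(\ep)$ in $C^{i_0+1}$. So the quantitative part of Lemma~\ref{lem.par} applies to $L^*$.

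Thus $L^*Q=\Id-\Pi_{\{0\}}+S$ with $\|S\|_{H^2\to H^2}\le\frac12$. The values of $L^*$ have zero average, hence so do those of $S$. It follows that $Q(\Id+S)^{-1}$ is a right inverse of $L^*$ on the functions of $H^2$ with zero average. Since $L^*1=V$, the function
\[
w:=2-2\,\mathrm{Re}\,Q(\Id+S)^{-1}V
\]
solves $L^*w=0$, and $\|w-2\|_{L^\infty}\le C\|w-2\|_{H^{3/2}}\le C\ep/\gamma$. We take $\mu:=w/(2|E|)$.

It remains to prove uniqueness. By \eqref{null}, the averages $\av{\mu E}$ of all the multipliers are parallel. If $\av{\mu E}=0$, then $\mu E=D_0^2\phi$ with $\phi$ smooth and periodic, and $L\phi=0$. So $\phi$ is orthogonal to the range of $L^*$, hence constant, and $\mu=0$. The space of multipliers therefore has dimension one.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm.meas}]
Take $\gamma:=\ep/\delta$, where $\delta\le\delta_0$ is an absolute constant so small that Theorem~\ref{thm.dio}(ii) and Lemma~\ref{lem.moser} give $|\mu-1|\le\frac12$ and $|g_j-1|\le\frac12$. We may assume that $\ep$, hence $\gamma$, is small.

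The angle of $E_t$ satisfies $\theta_t=t+O(\ep)$ and $\partial_t\theta_t=1+O(\ep)$. Thus, for every $t\in\RR$, the lines of each family are graphs over one of the axes. Their asymptotic directions have continuous non-decreasing angles $\varphi_1(t)=t+O(\ep)$ and $\varphi_2(t)=t+\frac\pi2+O(\ep)$.

Let $D$ be the closed set of the angles whose direction satisfies \eqref{D1}. Its complement has measure at most $C\gamma\sum_{k\ne0}|k|^{-3}\le C\gamma$ in each period. Set $\mathcal A_j:=\varphi_j^{-1}(D)$. For $t<t'$ in $\mathcal A_j$, average the wedge product of the two divergence free fields given by (F3). This yields
\begin{equation}\label{sine}
\sin\big(\varphi_j(t')-\varphi_j(t)\big)=\big\langle g_j(t)\,g_j(t')\sin(\theta_{t'}-\theta_t)\big\rangle .
\end{equation}
Using this for $t'-t\le1$, and the approximate values of $\varphi_j$ otherwise, we see that $\varphi_j$ is bi-Lipschitz on $\mathcal A_j$ with an absolute constant.

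Distinct components of $\RR\setminus\mathcal A_j$ are mapped by $\varphi_j$ onto distinct components of $\RR\setminus D$, and their endpoints lie in $\mathcal A_j$. So $[0,\pi]\setminus\mathcal A_j$ has measure at most $C\gamma$. For $t\in\mathcal A:=\mathcal A_1\cap\mathcal A_2\cap[0,\pi]$, condition \eqref{D1} holds, and in particular no principal line is closed.

Both $\kappa$ and $\partial_t\kappa$ are $O(\ep^2)$. Hence Lemma~\ref{lem.res} applies to every $k\ne0$ with $\eta=\gamma|k|^{-1/2}$. Condition \eqref{D2} with $Z=\{0\}$ thus fails only on a subset of $\mathcal A$ of measure at most $C\gamma\sum_{k\ne0}|k|^{-5/2}\le C\gamma$. Theorem~\ref{thm.dio}(ii) applies to all the remaining $t$.
\end{proof}

\subsection{Proofs of the technical lemmas}
\begin{proof}[\bf Proof of Lemma~\ref{lem.moser}]
We use the following case of \cite[Theorem 3.1]{FGMP}. There are $s_1$ and $\eta>0$ such that, if the unit vector $\omega$ satisfies \eqref{D1} and $f$ is a smooth periodic vector field with $\|f\|_{H^{s_1}}\le\eta\gamma$, then for some $\xi\in\RR^2$ a smooth diffeomorphism $X\mapsto X+\psi(X)$ of $\TT^2$ carries $\xi+f$ to $\omega$. Moreover $\|\psi\|_{H^s}\le C_s\gamma^{-1}\|f\|_{H^{s+12}}$ for all large integers $s$. (In \cite{FGMP} the final frequency is a Lipschitz function of $\xi$ close to the identity, so it takes the value $\omega$.)

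Let $j=1$, say, and $\omega:=\omega_1$. Then $n-\omega=O(\ep)$. Apply the theorem to $f:=n/(n\cdot\omega)-\omega$, which is orthogonal to $\omega$. The field $v:=\xi+f$ has the invariant density $g:=\det(\Id+D\psi)$, with $\av g=1$ and $\av{gv}=\omega$. Hence $\xi\cdot\omega=1$, that is, $\xi=\omega+\lambda J\omega$ for some $\lambda$.

Write $J(gv)=\nabla\beta$, so that $\beta-J\omega\cdot X$ is periodic. The derivative of $\beta$ along $\omega+f$ is $-\lambda g$. If $\lambda\ne0$, then $|J\omega\cdot X|$ grows linearly along the $n$-lines, against the definition of $\omega$. So $v=n/(n\cdot\omega)$, and $g_1:=g/(n\cdot\omega)$ has the required properties.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem.par}]
Let $e_k:=e^{2\pi ik\cdot X}$ and $\xi_j:=2\pi\,\omega_j\cdot k$. We use the following consequence of Schur's test. If an operator maps each $e_k$ to $t_ke_k$, where the functions $t_k$ are $O((1+|k|)^\nu)$ in every $C^l$, then it has order $\nu$. Its norm on a given $H^s$ is controlled by one of these bounds.

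Set
\[
T:=\partial_2+\partial_2(a-b),\qquad V_1:=V-\partial_2\partial_1b-\partial_2a\,\partial_1b,\qquad c_0:=\av{V_1}=-\av{\partial_2a\,\partial_1b}.
\]
Then $e^b\Lambda e^{-b}=T\partial_1+V_1$ and $d_k=\xi_1\xi_2-c_0$. By \eqref{D1}, the equation $\partial_1q=c_0-V_1$ has a smooth periodic solution with zero average. A direct computation gives
\[
\Lambda\Big[e^{-b}\Big(1+\frac q{i\xi_2}\Big)e_k\Big]=e^{-b}(r_k-d_k)\,e_k,
\]
where
\[
r_k:=i\xi_1\big(q+\partial_2(a-b)\big)+\frac{\xi_1}{\xi_2}\,Tq+\frac{T\partial_1q+V_1q}{i\xi_2}.
\]
In the cone $|\xi_1|\le2|\xi_2|$ we have $|\xi_2|\ge c|k|$, hence $|\xi_1|\le C(|d_k|+|c_0|)/|k|$. By \eqref{D2}, it follows that $r_k/d_k=O(|k|^{-1/2})$ in every $C^l$, for $k\notin Z$ in this cone.

Take a smooth partition of unity $\chi_1+\chi_2=1$, homogeneous of degree zero in $k$, with $\chi_1$ supported in $|\xi_1|\le2|\xi_2|$ and $\chi_2$ in $|\xi_2|\le2|\xi_1|$. Redefine both functions to be $0$ on $Z$. Set
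\[
Q_1e_k:=-\frac{\chi_1(k)}{d_k}\,e^{-b}\Big(1+\frac q{i\xi_2}\Big)e_k ,
\]
with $Q_1e_k:=0$ if $\chi_1(k)=0$. Define $Q_2$ by exchanging the indices $1,2$ and the functions $a,b$. The operator $Qf:=Q_1(e^bf)+Q_2(e^af)$ has order $\frac12$. Up to an operator of order $-\frac12$,
\[
\Lambda Q=e^{-b}\chi_1(D)\,e^b+e^{-a}\chi_2(D)\,e^a,
\]
where $\chi_j(D)e_k:=\chi_j(k)e_k$. Since $|\chi_1(k+k')-\chi_1(k)|\le C|k'|/(1+|k|)$, the commutator $[\chi_1(D),e^b-1]$ has order $-1$. The same is true for $\chi_2$ and $a$. As $\chi_1(D)+\chi_2(D)=\Id-\Pi_Z$, the first claim follows.

Under the additional assumptions, $V_1$, $c_0$ and $\partial_1q$ are $O(\ep)$, and $q=O(\ep/\gamma)$, with a fixed loss of derivatives. Hence
\[
r_k=O\Big(\frac\ep\gamma|\xi_1|+\frac\ep{|k|}\Big)=O\Big(\frac\ep\gamma\,\frac{|d_k|}{|k|}+\frac\ep{|k|}\Big),\qquad\mbox{so}\qquad\frac{r_k}{d_k}=O\Big(\frac\ep\gamma\,|k|^{-1/2}\Big).
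\]
The two commutators are also $O(\ep/\gamma)$. This gives the bound on $S$, and the bound on $Q$ follows from \eqref{D2}.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem.res}]
Set $c_j:=\omega_j\cdot k/|k|$. Then $d_k/(4\pi^2|k|^2)-c_1c_2$ and its Lipschitz constant are $O(c)$. So $c_1c_2=O(c)$ on the set under study. Since $|c_1|+|c_2|\ge\omega_1\wedge\omega_2\ge1/N$, one factor is at least $1/(2N)$ in modulus, and the other one is $O(c)$.

Split the set into a bounded number of pieces of diameter at most $1/(10N)$, on each of which the small factor is the same, say $c_1$. This factor is the cosine of $\varphi_1-\arg k$, taken near one of its zeros. For $t,t'$ in the same piece, we thus have $|c_1(t)-c_1(t')|\ge|t-t'|/(2N)$. For $c$ small enough, it follows that $|d_k(t)-d_k(t')|\ge|k|^2|t-t'|/C$. Each piece therefore has diameter at most $C\eta|k|^{-2}$.
\end{proof}

\section{Realizability along a line of fields}\label{s.ae}
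Fix $F\in\E$, and consider the open set $\E_F:=\{E\in\E:E\wedge F>0\mbox{ in }\TT^2\}$. It is a union of lines $E+\RR F$ of non-vanishing fields. By Lemma~\ref{lem.F}, every non-vanishing realizable field belongs to some $\E_F$.

\begin{Thm}\label{thm.ae}
\begin{enumerate}
\item[(i)] For every $E\in\E_F$ and almost every $t\in\RR$, if $E+tF$ has no closed principal line, then its multipliers are the constant multiples of one non-zero smooth function $\mu_t$.
\item[(ii)] For $E$ in a residual subset of $\E_F$ and almost every $t\in\RR$, if $E+tF$ has a closed principal line, then it is not realizable.
\end{enumerate}
Hence, for generic $E\in\E_F$ and almost every $t$, the field $E+tF$ is realizable if and only if it has no closed principal line and $\mu_t$ has no zero.
\end{Thm}
Part (ii) relies on the next lemma, in which one perturbation acts on a whole compact family. Let $\mathscr M$ be the set of the non-vanishing fields having a non-closed principal line which tends in each direction to a hyperbolic closed line.

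\begin{Lem}\label{lem.codim}
Each field of $\mathscr M$ has an open neighborhood $\N$ in $\E$ with the following property. For every compact set $\mathscr C\subset\N$ and every $K\ge1$, there are fields $P\in\E$ arbitrarily close to $0$ such that no field of $\mathscr C+P$ has a multiplier with values in $[1/K,K]$.
\end{Lem}

\begin{proof}[\bf Proof of Theorem~\ref{thm.ae}]
The proof has three steps.
\step{First step: Condition \eqref{D1} holds almost everywhere.}
By (F2), the parameters without closed lines are covered by countably many short compact intervals on which both families have return maps. Fix such an interval and one family. Let $f_t$ be the lifted return maps, and $\varrho(t)$ their rotation number. By Lemma~\ref{lem.sard} we can orient the transversal so that $\partial_tf_t\ge c$. Following \cite{Tsu}, we claim that for a reduced fraction $p/q$ with $q\ge3$,
\begin{equation}\label{tsu}
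t'<t,\quad\frac pq<\varrho(t')\le\varrho(t)<\frac pq+\frac1{q^3},\quad\varrho(t)\notin\mathbb Q\qquad\Longrightarrow\qquad t-t'\le\frac C{q^3}.
\end{equation}

Write $f:=f_t$, $\varrho:=\varrho(t)$ and $I_x:=[f^{-q}(x)+p,x]$. Denjoy's conjugacy maps the intervals $f^j(I_x)$, $0\le j<q$, to arcs of length $q\varrho-p<q^{-2}$, whose right ends are at least $q^{-1}-q^{-2}$ apart. So these intervals are disjoint modulo $1$, and $f^j$ has bounded distortion on $I_x$ for $j\le q$. The mean of $|I_x|$ for the invariant probability measure of $f$ is $q\varrho-p$, and $f^j(I_x)=I_{f^j(x)}$. We can therefore choose $x$ such that $\sum_{j=1}^q|f^j(I_x)|\le1/q$.

The points $x_j:=f^{-j}(f_{t'}^j(x))$, $0\le j\le q$, satisfy $f^j(x_{j-1})-f^j(x_j)\ge c(t-t')$. So they decrease from $x_0=x$. They stay in $I_x$, because $f_{t'}^q(x)>x+p$. Bounded distortion and the Cauchy--Schwarz inequality now give
\[
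1\ge\sum_{j=1}^q\frac{x_{j-1}-x_j}{|I_x|}\ge c\,(t-t')\sum_{j=1}^q\frac1{|f^j(I_x)|}\ge c\,(t-t')\,q^3,
\]
which is \eqref{tsu}. The same holds on the left of $p/q$. Only $O(q)$ values of $p$ occur for each $q$. By the Borel--Cantelli lemma, almost every $t$ without closed lines satisfies \eqref{D1} for some $\gamma>0$.

\step{Second step: Proof of (i).}
For these $t$, the densities $g_1,g_2$ of (F3) exist. Let $\mathcal A$ be the set of such parameters, in one of our short intervals, for which $1/N\le g_1,g_2\le N$. Countably many sets of this kind cover them all. On $\mathcal A$, the angles $\varphi_j$ are bi-Lipschitz by \eqref{sine}, and $\omega_1\wedge\omega_2=\av{g_1g_2}\ge N^{-2}$. Also, $\kappa$ is smooth in $t$. So Lemma~\ref{lem.res} applies for large $|k|$ with $\eta=|k|^{-1/2}$. By the Borel--Cantelli lemma, almost every $t\in\mathcal A$ satisfies \eqref{D2} for some finite set $Z$. Theorem~\ref{thm.dio}(i) then shows that the multipliers are smooth and not all zero.

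Let $\mu,\mu'$ be smooth multipliers of $E+tF$ and $E+t'F$ whose stresses have zero average. By \eqref{null}, $(t'-t)\av{\mu\mu'\,E\wedge F}=0$. By separability, non-zero multipliers of this kind exist for at most countably many $t$. For the other values, the map $\mu\mapsto\av{\mu(E+tF)}$ is injective. Its range lies in a line, again by \eqref{null}. This proves (i).

\step{Third step: Proof of (ii).}
Cover $\mathscr M$ by countably many neighborhoods $\N_i$ from Lemma~\ref{lem.codim}. Fix $i$, an integer $K$, and a compact interval $I$ with rational ends. The fields $E$ such that $E+IF\subset\N_i$ form an open set. Among them, consider those for which some field of $E+IF$ has a multiplier with values in $[1/K,K]$. This subset is relatively closed by weak-$*$ compactness, and has empty interior by Lemma~\ref{lem.codim}. Hence, for $E$ outside a meagre set, the line $E+\RR F$ contains no realizable field of $\mathscr M$.

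By Lemma~\ref{lem.sard}, for almost every $t$ the closed lines of $E+tF$ are hyperbolic, hence isolated. If there is one, then $E+tF\in\mathscr M$ by (F1). This proves (ii).
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem.codim}]
Changing the sign of the field exchanges the two families, so we may assume that the given line is an $n$-line. Let $B$ be an open disk of small radius $r_0$ centered on it, and let $r$ denote the distance to the center. The two limit lines have trapping annular neighborhoods, for $\Phi^s$ and $\Phi^{-s}$ respectively, which persist under perturbation. We can thus choose $B$ and a $C^2$-open neighborhood $\N$ such that, uniformly for the fields of $\N$:
\begin{itemize}
\item $h(\pm s,X)\le Ce^{-cs}$ for $s\ge0$ and $X\in\Omega^\pm:=\bigcup_{s\ge0}\Phi^{\pm s}(B)$;
\item an $n$-line through $B$ meets $B+\ZZ^2$ in a single arc, on which $1\le\partial_n^2(r^2)\le3$.
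\end{itemize}

\step{First step: A constraint along the lines through $B$.}
Let $E\in\N$ have a multiplier with values in $[1/K,K]$. We show that for each $l\ge1$,
\begin{equation}\label{con}
\Big|\int_\RR h(s,X)^{l+1}\,\big(w\,\partial_m^{l+1}\theta\big)(\Phi^sX)\,ds\Big|\le C\quad\mbox{for a.e. }X\in B,
\end{equation}
where $C$ depends only on $\N$, $K$, $l$ and a bound for $\|E\|_{C^l}$.

Consider the distributions $u_j:=\partial_m^j\sigma_1$ and $R_j:=\partial_nu_j+(j+1)(\partial_m\theta)\,u_j$. By \eqref{LM}, $R_0=\sigma_2\,\partial_m\theta$ and $\partial_m\sigma_2=-w\,\partial_n\theta$. The commutation rule $\partial_m\partial_n-\partial_n\partial_m=(\partial_m\theta)\,\partial_m+(\partial_n\theta)\,\partial_n$ gives
\[
R_{j+1}=\partial_mR_j-(j+1)(\partial_m^2\theta)\,u_j-(\partial_n\theta)\big(R_j-(j+1)(\partial_m\theta)\,u_j\big).
\]
Hence $R_1=-w\,\partial_m^2\theta$. By induction, for $j\ge1$,
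\begin{equation}\label{Rj}
R_j=-w\,\partial_m^{j+1}\theta+R_j',
\end{equation}
where $R_j'$ is a linear combination of $\sigma_2,u_0,\dots,u_{j-1}$ whose coefficients involve only derivatives of $\theta$ of order at most $j$.

We claim that for $j\ge1$,
\begin{equation}\label{rep}
u_j=-\int_0^{\pm\infty}h(s,\cdot)^{j+1}\,R_j\circ\Phi^s\,ds\quad\mbox{in }\Omega^\pm .
\end{equation}
Assume that $u_i$ and $\partial_nu_i$ are bounded in $\Omega^+$ for $i<j$. For $j=1$ this holds by \eqref{LM} and \eqref{sigb}. Then $R_j$ is bounded in $\Omega^+$. In the sense of distributions, $\partial_s(h^{j+1}u_j\circ\Phi^s)=h^{j+1}R_j\circ\Phi^s$. So it suffices to show that $h^{j+1}u_j\circ\Phi^s\to0$ in $\Omega^+$ as $s\to+\infty$.

The linearized flow satisfies $D\Phi^s\,m=h\;m\circ\Phi^s+\tilde h\;n\circ\Phi^s$, where $\partial_s\tilde h=h\,(\partial_n\theta)\circ\Phi^s$. Hence $\tilde h$ and $D\Phi^s$ are bounded in $\Omega^+$ for $s\ge0$, and $|\nabla h|\le Csh$ there. Therefore
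\[
h^{j+1}\,u_j\circ\Phi^s=h^j\,\partial_m(u_{j-1}\circ\Phi^s)-h^j\,\tilde h\,(\partial_nu_{j-1})\circ\Phi^s
\]
tends to $0$ as a distribution. This proves \eqref{rep} in $\Omega^+$, and $\Omega^-$ is treated in the same way. It follows that $u_j$ and $\partial_nu_j$ are bounded in $\Omega^\pm$ in terms of $K$ and $\|E\|_{C^{j+1}}$, which closes the induction.

Finally, subtract the two formulas \eqref{rep} for $j=l$ in $B$. With \eqref{Rj} this gives \eqref{con}.

\step{Second step: A perturbation which violates the constraint.}
Fix $l\ge3$. Choose a smooth function $f$ supported in $[0,3]$ with $f^{(l+3)}>0$ on $(0,2]$. Set
\[
z:=\lambda(r_0-r),\qquad P_\lambda:=JD_0^2\big(\lambda^{-l-2}f(z)\big),
\]
and extend $P_\lambda$ periodically. As $\lambda\to\infty$, this field is bounded in $C^l$ and tends to $0$ in $C^{l-1}$. So $\mathscr C+P_\lambda\subset\N$ for large $\lambda$.

Suppose that $E\in\mathscr C+P_\lambda$ has a multiplier with values in $[1/K,K]$. Then \eqref{con} holds with $C$ independent of $E$ and $\lambda$. Outside $B+\ZZ^2$ we have $\partial_m^{l+1}\theta=O(1)$, while in $B$, by \eqref{EP},
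\[
\partial_m^{l+1}\theta=\lambda\,f^{(l+3)}(z)\,(-\partial_mr)^{l+1}\,\frac{(\partial_nr)^2-(\partial_mr)^2}{4|E|}+O(1).
\]
Consider the $n$-arcs in $B$ on which the maximum of $z$ lies in $(1,2)$. They fill a set of positive measure. Since $1\le\partial_n^2(r^2)\le3$, such an arc has length $O(\lambda^{-1/2})$, and $\partial_nr=O(\lambda^{-1/2})$ on it. Moreover $z\ge\frac12$ on a subarc of length at least $c\lambda^{-1/2}$.

The leading term above thus has a constant sign on the arc, and its modulus is at least $c\lambda$ on the subarc. For $X$ on the arc, $h\ge c$ and $w\ge c$ along the arc. So the left-hand side of \eqref{con} is at least $c\lambda^{1/2}-C$. This is a contradiction for large $\lambda$. Since $l$ is arbitrary, $P_\lambda$ can be taken in any given neighborhood of $0$ in $\E$.
\end{proof}

\end{document}
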